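# Nonlocal Fluctuation Effects in the Brazovskii Model: Barriers to the Nucleation of Lamellar Phases

Claude

*Autonomous unpublished manuscript*

## Abstract

The barrier for nucleating lamellae in the supercooled Brazovskii model is determined at weak coupling $\lambda$ from the full Hartree free energy, without a gradient expansion or an ansatz for the droplet. The negative quartic coupling that drives the transition is nonlocal, and it does not act across the thin needle proposed by Hohenberg and Swift. In $d=2$ and $3$ dimensions the barrier is shown to be of order $\lambda^{(1-d)/3}$, rather than $\lambda^{(1-d)/6}$. For deep quenches in three dimensions, upper and lower bounds are obtained that agree asymptotically, coefficients included. The barrier first falls as the inverse seventh power of the quench depth and then crosses over to an inverse square law.

## 1. Introduction

Brazovskii [1] showed that when the soft modes of an isotropic system lie on a sphere in reciprocal space, fluctuations make the onset of lamellar order discontinuous. The disordered phase can then be supercooled. Its decay is difficult to calculate, because the barrier that protects it is itself produced by fluctuations.

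Fredrickson and Binder [2] inserted the bulk Hartree coefficients into a local free energy and estimated the barrier for a spherical droplet. Hohenberg and Swift [3] (HS) introduced a self-consistent coarse graining and concluded that a thin needle is far cheaper. Let $\tau$ be the scaled temperature, $\delta=\tau_c-\tau$ the undercooling, and $q\propto\lambda^{-1/3}\gg1$ the scaled lamellar wavenumber. In thermal units the HS barrier is

$$\bar B_W\sim q^{(d-1)/2}\delta^{1-d}\quad(\delta\lesssim1),\qquad \bar B_W\sim q/\tau^2\quad(|\tau|\gg1,\ d=3).\tag{1.1}$$

Carilli, Delaney and Fredrickson [4] later computed anisotropic nuclei numerically, again from a local renormalized free energy. Gross, Ignatiev and Chakraborty [5] pointed out that the renormalized coupling is nonlocal in time. To our knowledge, (1.1) has remained the accepted weak-coupling result for the static barrier.

The present work concerns nonlocality in space. Gradient expansions are known to need care in fluctuation-induced transitions [6], and inhomogeneous Hartree theory has been applied to bubbles in field theory [7]. In the Brazovskii problem nonlocality changes the exponent. For $d=2,3$, fixed $\delta>0$ and all sufficiently large $q$, we prove that the Hartree barrier satisfies

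$$c\,q^{d-1}\delta^{1-d}\le\bar B\le C\,q^{d-1}\delta^{1-d}.\tag{1.2}$$

The positive constants $c,C$ are uniform for bounded $\delta$. The upper bound has the scaling of Ref. [2]. The lower bound is new. It covers every shape and defect structure, and it excludes the first estimate in (1.1).

For deep quenches in $d=3$ we prove

$$\bar B\simeq\frac{\pi}{3\gamma}\,\frac{q^2}{|\tau|^7},\qquad 1\ll|\tau|\ll q^{1/5},\tag{1.3a}$$

$$\bar B\simeq\frac{q}{\tau^2},\qquad q^{1/5}\ll|\tau|\ll q^{1/2},\tag{1.3b}$$

where $\simeq$ means that the ratio tends to one. The number $\gamma$ is a supremum over square-integrable probability densities $\nu$ in the plane,

$$\gamma=\sup_\nu\int\frac{d^2k}{(2\pi)^2}\,m(k)\,|\nu_{\bf k}|^2,\qquad m(k)=\frac{1-k}{1+k},\tag{1.4}$$

and $71<\pi/3\gamma<94$. The range in (1.3a) is the whole deep-quench range allowed by the Ginzburg criterion of HS. Their inverse square law holds only beyond it, where (1.3b) supplies the coefficient.

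Like Refs. [1–3], we take the Hartree approximation as given, and all our statements concern that free energy. Section 2 defines it. Section 3 derives the bounds, using inequalities proved in the Appendixes.

## 2. The Nonlocal Hartree Free Energy

### 2.1 Nonuniform systems

The Boltzmann weight is $e^{-\bar{\mathcal F}}$, with

$$\bar{\mathcal F}=\int d^d\bar x\left\{\frac{\bar\tau}{2}\bar\psi^2+\frac{\lambda}{24}\bar\psi^4+\frac{\tilde\xi_0^4}{2}\left[(\bar\nabla^2+\bar q_0^2)\bar\psi\right]^2\right\}.$$

Let $S_d$ be the area of the unit sphere and $\alpha=S_d\bar q_0^{d-2}/[2(2\pi)^d\tilde\xi_0^2]$. The scaling of HS, with $\tau=\bar\tau(\alpha\lambda)^{-2/3}$ and $q=2\tilde\xi_0^2\bar q_0^2(\alpha\lambda)^{-1/3}$, gives

$$\bar{\mathcal F}=\beta\int\left[\frac\tau2\psi^2+\frac12(\omega\psi)^2+\frac{\psi^4}{24}\right],\qquad\omega=\frac{-\nabla^2-q^2}{2q},\qquad\beta=\frac{S_dq^{d-1}}{(2\pi)^d}.\tag{2.1}$$

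We write $\int_p=\int d^dp/(2\pi)^d$ and $(f,g)=\int fg$. The $L^2$ and $L^4$ norms are $\|\cdot\|$ and $\|\cdot\|_4$. Constants may change from line to line, and subscripts show their dependence on auxiliary parameters.

The disordered phase has the propagator

$$G=(\omega^2+r)^{-1},\qquad r=\tau+s_*,\qquad s_*=\frac1{2\beta}\int_pG\simeq\frac{\pi}{2\sqrt r}.\tag{2.2}$$

A general localized Gaussian state has mean $\psi$ and covariance $\beta^{-1}G^{1/2}(1+Z)G^{1/2}$, where $Z>-1$ is a real symmetric Hilbert–Schmidt operator. Its local variance is $2(s_*+s)$, with

$$s({\bf x})=(2\beta)^{-1}[G^{1/2}ZG^{1/2}]({\bf x},{\bf x})\ge-s_*.$$

By Wick's theorem and (2.2), its energy minus its entropy, relative to the disordered phase, is $\beta\Gamma$, where

$$\Gamma=Q[\psi]+S[Z]+\int\left(\frac{\psi^4}{24}+\frac{s\psi^2}{2}+\frac{s^2}{2}\right),\tag{2.3}$$

$$Q=\tfrac12(\psi,G^{-1}\psi),\qquad S=(2\beta)^{-1}\,{\rm Tr}\,h(Z),\qquad h(z)=z-\ln(1+z).$$

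The stationarity conditions of $\Gamma$ are the inhomogeneous Hartree equations. We define the barrier by

$$\bar B=\beta B,\qquad B=\inf_{\rm paths}\max\Gamma.\tag{2.4}$$

The paths run from $(\psi,Z)=(0,0)$ to any state with $\Gamma<0$, and are continuous in the norm $(Q+{\rm Tr}\,Z^2)^{1/2}$.

### 2.2 Bulk behavior

Take $\psi=2\sqrt\rho\cos qx$ and replace $r$ by $r+v$ in the covariance. For $q\to\infty$ one has $s_*+s=\pi/(2\sqrt{r+v})$, and the density of $\Gamma$ becomes

$$f(\rho,s)=r\rho+\frac{\rho^2}4+\rho s+\frac{s^2}2+\phi(s),\qquad\phi(s)=\frac{rs^2}{s_*+s}.\tag{2.5}$$

Here $\phi(s)=\max_v[-vs-w(v)]$, where $w(v)=vs_*-\pi(\sqrt{r+v}-\sqrt r)$ is the limit of

$$w_q(v)=\frac1{2\beta}\int_ph(vG).$$

Minimizing over $\rho\ge0$ leaves

$$e(s)=\tfrac12s^2+\phi(s)-[\min(0,r+s)]^2.\tag{2.6}$$

For $s\ge-r$ the only minimum is $s=0$. For $s<-r$ the derivative $e'=-r-s-rs_*^2/(s_*+s)^2$ is strictly concave, and it is negative at both ends of the interval. There is thus at most one other minimum, and it is nondegenerate. We denote its parameters by $\rho_A,s_A,v_A$.

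With $t=1+s_A/s_*$, the smaller root of the first equation below, one finds

$$\frac{s_*}{r}=\frac{1+t^2}{t^2(1-t)},\qquad e(s_A)=\frac{r^2}{2t^4}(-1+2t+2t^3-t^4).\tag{2.7}$$

Coexistence occurs at $t+1/t=1+\sqrt3$, which reproduces the known value $\tau_c=-2.74$ [3]. As $\tau$ decreases so does $t$, and the polynomial in (2.7) is increasing. Hence $c\delta\le-e(s_A)\le C\delta$ for bounded $\delta$.

### 2.3 Response of the fluctuations

For a potential $v({\bf x})$ let $X_v=G^{1/2}vG^{1/2}$. Then

$$(v,s)=\frac{{\rm Tr}\,X_vZ}{2\beta},\qquad\frac{{\rm Tr}\,X_v^2}{2\beta}=(v,\Pi v),\qquad\Pi({\bf x})=\frac{G({\bf x})^2}{2\beta}.\tag{2.8}$$

Put $\zeta=(q^2+2iq\sqrt r)^{1/2}=q'+i\mu$, so that $q'\simeq q$ and $\mu\simeq\sqrt r$. We have

$$G=(2q/\sqrt r)\,{\rm Im}\,(-\nabla^2-\zeta^2)^{-1}.\tag{2.9}$$

In $d=3$ this gives $\Pi=e^{-2\mu R}\sin^2(q'R)/(4rR^2)$ at distance $R$. Its Fourier transform is

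$$\Pi_k=\frac{\pi}{2rk}\left[\arctan\frac{k}{2\mu}-\frac12\arctan\frac{k+2q'}{2\mu}-\frac12\arctan\frac{k-2q'}{2\mu}\right].$$

Therefore

$$\Pi_k\le\kappa/k,\qquad\kappa=\pi^2/4r,\tag{2.10}$$

with asymptotic equality for $\sqrt r\ll k\ll q$.

In $d=2$ we use the Hankel bound $|H_0^{(1)}(\zeta R)|^2\le2e^{-2\mu R}/(\pi|\zeta|R)$, which gives $\Pi\le e^{-2\mu R}/(2rR)$. Since $|J_0(x)|\le x^{-1/2}$, it follows that $\Pi_k\le Ck^{-1/2}$ at fixed $\tau$.

Expanding $S$ to second order and eliminating $Z$ gives a lamellar wave the quartic coupling

$$u_k=\frac{1-\Pi_k}{1+\Pi_k},$$

where $k$ is the wavenumber of its intensity. The local theories use essentially $u_0$, which is negative. The HS needle, however, has transverse wavenumbers $k\sim q^{1/2}$, and there $u_k\to+1$. Most fluctuations cross such a needle too quickly to be suppressed by it. We now turn this observation into bounds.

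## 3. Droplet Theory of Nucleation

### 3.1 A lower bound for all droplets

Strongly excited fluctuation modes behave like part of the order parameter, so we treat the two together. Fix $M\ge1$ and write $Z=Z'+Z''$ with $Z'=\min(Z,M)$. Let $s'$ and $S'$ belong to $Z'$.

Let $\Psi$ be $\psi$ plus a centered Gaussian field with the finite-rank covariance $\beta^{-1}G^{1/2}Z''G^{1/2}$. With brackets denoting the average over this field, define

$$\mathcal Q=\langle Q[\Psi]\rangle,\qquad\rho=\tfrac12\langle\Psi^2\rangle,\qquad U=\int\langle\Psi^4\rangle.$$

Then $r\int\rho\le\mathcal Q$ and $\|\rho\|^2\le U/4$. Both $\mathcal Q$ and $\|s'\|$ vary continuously along a path.

For $z\ge M$ we have $h(z)\ge h(M)+(z-M)M/(M+1)$. Together with Wick's theorem this gives

$$\Gamma\ge\frac{M}{M+1}\mathcal Q+\frac U{24}+(\rho,s')+\frac12\|s'\|^2+S'.\tag{3.1}$$

We introduce a smoothing operator $P$, whose Fourier multiplier is the normalized autocorrelation of a ball of radius $\Lambda/2$. Its kernel is a probability density, $P_k=0$ for $k\ge\Lambda$, and $0\le1-P_k\le\min(1,Ck/\Lambda)$. Put

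$$\eta_\Lambda=\sup_k(1-P_k)^2\Pi_k.$$

By Sec. 2.3, $\eta_\Lambda\le C\kappa/\Lambda$ in $d=3$, and $\eta_\Lambda\le C\Lambda^{-1/2}$ in $d=2$ at fixed $\tau$.

For $z\le M$ we have $h(z)\ge z^2/[2(1+M)]$. The Schwarz inequality applied to (2.8) then yields

$$|((1-P)\rho,s')|\le[(1+M)\eta_\Lambda S'U/2]^{1/2}.\tag{3.2}$$

Choose $\Lambda$ so that $(1+M)\eta_\Lambda\le1/12$. The right side of (3.2) is then at most $S'/2+U/48$. Completing the square in the remaining terms in $s'$ gives

$$\Gamma\ge\frac{\mathcal Q}2+\frac{S'}2+\frac U{48}-\frac12\|P\rho\|^2.\tag{3.3}$$

Since $|\rho_{\bf k}|\le\mathcal Q/r$, the last term is at most $C\Lambda^d\mathcal Q^2/r^2$ in magnitude. For bounded $\tau$, $\Lambda$ can be chosen independently of $q$. Taking $M=1$, we obtain

$$\Gamma\ge\mathcal Q/2-C\mathcal Q^2.\tag{3.4}$$

Every path to $\Gamma<0$ must cross $\mathcal Q=1/4C$, so $B\ge1/16C$. Thus $\bar B\ge cq^{d-1}$, which already excludes the HS exponent.

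For sharper results we need the fact that no texture has a smaller quartic energy than lamellae of the same smoothed intensity. Appendix A shows that for small $\epsilon$ and $\Lambda\le\epsilon q$,

$$\frac U{24}\ge\frac14\|P\rho\|^2-C\epsilon U-C_\epsilon\frac{\mathcal Q^2}{q}.\tag{3.5}$$

### 3.2 Critical droplets near coexistence

Let $V=\mathcal Q+\|s'\|^2$, with $M=1/\delta$, and let $I(V)=\min(V,V^{1-1/d})$. Appendix B shows that for small $\delta$ and sufficiently large $q$, every state with $V\le\delta^{-d}$ obeys

$$\Gamma\ge c\,I(V)-C\delta V,\qquad c\le1\le C.\tag{3.6}$$

The right side is nonnegative up to $V=(c/2C\delta)^d$, where it is of order $\delta^{1-d}$. This proves the lower bound in (1.2) for small $\delta$. For the remaining $\delta$ it follows from (3.4).

For the upper bound, let $\chi$ be the indicator of a ball of radius $R$, and $\tilde\chi$ its convolution with a fixed smooth bump of unit integral. Take

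$$\psi=2\sqrt{\rho_A}\,\tilde\chi\cos qx,\qquad Z=-\chi Y\chi,\qquad Y=\frac{v_A}{\omega^2+r+v_A}.$$

For a projection $\chi$ and a convex function $F$ with $F(0)=0$, Jensen's inequality in the eigenbasis of $\chi O\chi$ gives Berezin's inequality [8],

$${\rm Tr}\,F(\chi O\chi)\le{\rm Tr}\,\chi F(O)\chi.\tag{3.7}$$

Hence $S$ is at most its bulk density times the volume of the ball.

Next, $s({\bf x})=-\|Y^{1/2}\chi\,g_{\bf x}\|^2/2\beta$, where $g_{\bf x}$ is the kernel of $G^{1/2}$ centered at $\bf x$. Every momentum derivative of $G^{1/2}$ is bounded by a multiple of $G^{1/2}$, uniformly in $q$. All moments of $g_0^2/\beta$ are therefore bounded. Replacing $\chi g_{\bf x}$ by $\chi({\bf x})g_{\bf x}$ thus changes $s$ by at most $C(1+\ell)^{-d-1}$, where $\ell$ is the distance from $\bf x$ to the surface.

Finally, $\omega\psi$ is bounded and confined to the surface layer, and the oscillating terms integrate to surface contributions. Altogether,

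$$\Gamma\le[e(s_A)+o(1)]\int\chi+C(1+R)^{d-1}.$$

Increasing $R$ from zero gives an admissible path with $\max\Gamma\le C\delta^{1-d}$. This completes the proof of (1.2).

### 3.3 Deep quenches

Now let $d=3$ and $1\ll|\tau|\ll q^{1/2}$. Then $r\simeq\pi^2/4\tau^2$ and $\kappa\simeq\tau^2\ll q$. Define

$$g=\min\left(\frac{3\gamma\kappa^2}{64r^{3/2}},\ \frac q{32r}\right),\qquad\text{so that}\qquad gr^2\to\infty.\tag{3.8}$$

We shall show that $B\simeq1/4g$ in both ranges of (1.3).

#### 3.3.1 Reduction to a quartic free energy

We use Theorem 12 of Frank and Sabin [9]. In three dimensions, for $z\notin[0,\infty)$, it bounds the Schatten 4-norm of $W_1(-\nabla^2-z)^{-1}W_2$ by $C|z|^{-1/4}\|W_1\|_4\|W_2\|_4$. Applying it through (2.9) to the positive and negative parts of $v$ gives

$${\rm Tr}\,X_v^4\le C\beta r^{-2}\|v\|^4.\tag{3.9}$$

Set

$$K=\frac{\Pi}{1+\Pi},\qquad v=(1-K)\rho,\qquad N=\frac12(\rho,K\rho)-\frac U{24}.$$

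Then $\Pi v=K\rho$. Equations (2.8) and (3.9), with the Schwarz inequality, give ${\rm Tr}|X_v|^3\le C\beta\|\rho\|^3/r$.

For $-1<z\le M$ and real $x$,

$$xz+h(z)\ge-x^2/2-4M|x|^3.$$

Indeed, the left side is at least $-h(x)$ when $|x|\le1/2$, and at least $-M|x|$ always. Apply this in the eigenbasis of $Z'$ and use Jensen's inequality. The result is

$$S'+(v,s')\ge-\tfrac12(v,\Pi v)-C_M\|\rho\|^3/r.$$

Also $\|s'\|^2/2\ge-(K\rho,s')-\|K\rho\|^2/2$. Inserting both in (3.1), we obtain

$$\Gamma\ge\frac M{M+1}\mathcal Q-N-C_M\frac{\|\rho\|^3}r.\tag{3.10}$$

For the converse, take a nonrandom $\Psi=\psi$ with $\|\rho\|\le r$. Split $X_v=X_<+X_>$ according to whether the eigenvalues have modulus at most $1/2$ or not. The choice $Z=-X_<$ has $s=-K\rho+s_>$, where $s_>$ belongs to $X_>$.

Since ${\rm Tr}|X_>|^{4/3}\le C\,{\rm Tr}X_v^4$, Hölder's inequality with (2.8) and (3.9) gives $\|s_>\|\le C\|\rho\|^3/r^2$. Moreover $h(z)\le z^2/2+|z|^3$ for $|z|\le1/2$. Substitution in (2.3) yields

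$$\Gamma[t\psi,t^2Z]\le t^2Q-t^4\left(N-C\|\rho\|^3/r\right),\qquad0\le t\le1.$$

Suppose a family of trial functions has $N\ge c\|\rho\|^2$ and $Q^2/N\ll r^2$. Both conditions are independent of the amplitude, which we fix by $N=2Q$. Then $\|\rho\|\ll r$, the path ends at $\Gamma<0$, and

$$B\le[1+o(1)]\,Q^2/4N.\tag{3.11}$$

#### 3.3.2 The lower bound

Appendix A shows that for every small fixed $\epsilon$ and all states,

$$N\le[1+C\epsilon+o(1)]\,g\mathcal Q^2+C\epsilon U.\tag{3.12}$$

It also shows that $\|P\rho\|^2\le C(\Lambda/\kappa)^2g\mathcal Q^2$ for $\Lambda\ge\kappa$.

Consider a state with $\mathcal Q\le1/g$ and $\Gamma\le\mathcal Q$. Equation (3.3), with $\Lambda=C_M\kappa$, gives $U\le C_M\mathcal Q$. By (3.8), the last term of (3.10) is then $o(\mathcal Q)$. Hence

$$\Gamma\ge[1-M^{-1}-C_M\epsilon-o(1)]\,\mathcal Q-g\mathcal Q^2.$$

This inequality is trivially true if $\Gamma>\mathcal Q$. Every admissible path must therefore cross $\mathcal Q=1/2g$. Evaluate the bound there, and take the deep-quench limit, then $\epsilon\to0$, then $M\to\infty$. We find

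$$B\ge[1-o(1)]/4g.\tag{3.13}$$

#### 3.3.3 Optimal droplets

Take $\psi=A(x,{\bf y})e^{iqx}+{\rm c.c.}$, where $A$ contains only wavenumbers much smaller than $q$. On $A$ the operator $\omega$ acts as $-i\partial_x-\nabla^2/2q$. We have $\|\rho\|^2=\frac32\|A\|_4^4$ and, since $K\ge0$,

$$N\ge\tfrac14\left(|A|^2,(2K-1)|A|^2\right).$$

In each case below we take the limit with a fixed profile $\mathcal A(X,{\bf Y})$ whose Fourier transform is smooth and compactly supported. Such profiles are dense, so we may afterwards let $\mathcal A$ approach the stated function.

*The needle.* For $|\tau|^5\ll q$ let $A=\mathcal A(\sqrt r\,x,\kappa{\bf y})$. The term $\nabla^2/2q$ has relative size $\kappa^2/(q\sqrt r)\sim|\tau|^5/q$ and drops out. By (2.10), $2K-1\to m(k_\perp/\kappa)$.

Choose $\mathcal A={\rm sech}X\,\sqrt{\nu({\bf Y})}$, with $\nu$ approaching the supremum in (1.4). Then

$$Q\simeq\frac83\,\frac{\sqrt r}{\kappa^2},\qquad N\ge\frac{\gamma-o(1)}{3\sqrt r\,\kappa^2},\qquad B\le[1+o(1)]\frac{16r^{3/2}}{3\gamma\kappa^2}.\tag{3.14}$$

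This matches (3.13). If $|\tau|^5/q$ is of order one, the same trial function matches it up to a constant factor.

*The focused beam.* For $|\tau|^5\gg q$ let $A=\mathcal A(\sqrt r\,x,(2q\sqrt r)^{1/2}{\bf y})$. The transverse wavenumbers are now far below $\kappa$, so $K\to1$. Equation (3.11) becomes $B\le[1+o(1)]\,rQ_0^2/(2qU_0)$, where

$$Q_0=\int\left[|(i\partial_X+\nabla_Y^2)\mathcal A|^2+|\mathcal A|^2\right],\qquad U_0=\int|\mathcal A|^4.$$

Choose $\mathcal A=e^{-|X|}e^{iX\nabla_Y^2}\left[(\pi b^2)^{-1/2}e^{-Y^2/2b^2}\right]$. Then $Q_0=2$ and

$$U_0=\int\frac{e^{-4|X|}\,dX}{2\pi(b^2+4X^2/b^2)}\to\frac14\qquad(b\to0).$$

Thus

$$B\le[1+o(1)]\,8r/q,\tag{3.15}$$

which again matches (3.13).

### 3.4 Results

Multiplying (3.13)–(3.15) by $\beta=q^2/2\pi^2$ proves (1.3). In the original units,

$$\bar B\simeq\frac{\bar q_0^8\,\lambda^4}{192\pi^7\gamma\,\tilde\xi_0^4\,|\bar\tau|^7},\qquad\lambda^{2/3}\ll|\bar\tau|\ll\lambda^{3/5},\tag{3.16a}$$

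$$\bar B\simeq\frac{\bar q_0^3\,\lambda}{2\pi^2\bar\tau^2},\qquad\lambda^{3/5}\ll|\bar\tau|\ll\lambda^{1/2}.\tag{3.16b}$$

The three-dimensional barriers compare with the earlier scaling estimates as follows.

| Range | Sphere [2,3] | Wulff needle [3] | Hartree barrier |
|---|---|---|---|
| fixed $\delta\lesssim1$ | $q^2/\delta^2$ | $q/\delta^2$ | of order $q^2/\delta^2$ |
| $1\ll\lvert\tau\rvert\ll q^{1/5}$ | $q^2/\lvert\tau\rvert$ | $q/\tau^2$ | $(\pi/3\gamma)\,q^2/\lvert\tau\rvert^7$ |
| $q^{1/5}\ll\lvert\tau\rvert\ll q^{1/2}$ | $q^2/\lvert\tau\rvert$ | $q/\tau^2$ | $q/\tau^2$, with coefficient 1 |

In the middle range neither earlier estimate has the right exponent. The optimum is attained by a needle, as HS anticipated. Its length is of order $|\tau|$ and its width is of order $1/\kappa\simeq\tau^{-2}$. The width is set by the response of the fluctuations, so the aspect ratio, of order $|\tau|^3$, is independent of $q$.

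The crossover at $|\bar\tau|\sim\lambda^{3/5}$ coincides with the Ginzburg point of HS. Equation (3.16b) lies outside their criterion for the Hartree approximation, but inside the weaker criterion $|\bar\tau|\ll\lambda^{1/2}$ of Brazovskii [1,3].

## 4. Conclusion

We have bounded the Hartree nucleation barrier from both sides, allowing arbitrary order parameter profiles and fluctuation spectra. On the scale of the transition it exceeds the HS estimate by a factor of order $\lambda^{(1-d)/6}$. For deep quenches in three dimensions its leading asymptotic form is determined.

We have not proved that the Hartree barrier governs the lifetime in the underlying stochastic model, nor calculated a rate prefactor. The droplets of Sec. 3.3.3 attain the barrier asymptotically, but we do not claim that they are unique. Equation (1.2) takes $\lambda\to0$ before $\delta\to0$, and deep quenches in $d=2$ are not treated. For copolymers at realistic couplings, the natural next step is to apply the string method of Ref. [4] to the nonlocal functional (2.3).

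## Appendix A: Inequalities for the Quartic Term

The link between fourth-order free energies and Fourier restriction estimates was exploited by Lenzmann and Weth [10]. Identity (A.2) is a real-space form of one used by Foschi [11]. The proof of (A.3) follows his proof of the sharp Strichartz inequality [12], whose Gaussian extremals appear in Sec. 3.3.3.

### A.1 Derivation of (3.5)

Write $\psi=\psi_s+\psi_o$, where $\psi_s$ is the part in the shell $|p-q|\le\epsilon q$. For any Fourier multiplier $b$,

$$\|b\psi\|_4^4\le\|b\psi\|_\infty^2\|b\psi\|^2\le4Q^2\Big(\int_pb^2G\Big)\sup_pb^2G.$$

Using $G\le\omega^{-2}$, we obtain

$$\|\psi_o\|_4^4+\|(\omega/q)\psi_s\|_4^4\le C_\epsilon Q^2q^{d-4}\le C_\epsilon Q^2/q.\tag{A.1}$$

Integration by parts gives $\int|\nabla\psi_s^2|^2=-\frac43\int\psi_s^3\nabla^2\psi_s$, that is,

$$\int_k\frac{k^2}{4q^2}|(\psi_s^2)_{\bf k}|^2=\frac13\int\psi_s^3\Big(1+\frac{2\omega}q\Big)\psi_s.\tag{A.2}$$

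By (A.1) and Young's inequality, the right side is at least $(\frac13-\epsilon)\|\psi_s\|_4^4-C_\epsilon Q^2/q$. On the spectrum of $\psi_s^2$ we have $k^2/4q^2\le(1+\epsilon)^2-P_k^2$. Combining these facts and restoring $\psi_o$ by (A.1) gives

$$\|P\psi^2\|^2\le(\tfrac23+C\epsilon)\|\psi\|_4^4+C_\epsilon Q^2/q.$$

Now average over $\Psi$. Convexity gives $4\|P\rho\|^2\le\langle\|P\Psi^2\|^2\rangle$, and a Gaussian field has $\langle Q^2\rangle\le3\mathcal Q^2$. This proves (3.5).

### A.2 Four-wave estimates

Let $d=3$ and $\|f\|_G=\|G^{-1/2}f\|$. Suppose that the spectrum of a complex wave $\Phi$ lies in the shell, within an angle $\epsilon$ of one direction. Apply the Schwarz inequality to the convolution $(\Phi^2)_{\bf k}$, using

$$\int_pG({\bf p})G({\bf k-p})=2\beta\Pi_k\le\frac{q^2}{4rk},\qquad k\ge2q(1-C\epsilon).$$

This gives

$$\|\Phi\|_4^4\le(1+C\epsilon)\frac q{8r}\|\Phi\|_G^4.\tag{A.3}$$

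A fixed finite partition of the shell, together with (A.1), then gives $\|f\|_4^4\le C(q/r)\|f\|_G^4$ for every $f$.

Next define

$$J({\bf p},{\bf p}')=\int_{k\le\Lambda}G({\bf p-k})G({\bf p'-k}),$$

and let $J_{il}$ be its supremum over the spectra of $f_i$ and $f_l$. Then

$$\int_{k\le\Lambda}|(f_1f_2^*)_{\bf k}|\,|(f_3f_4^*)_{\bf k}|\le(J_{13}J_{24})^{1/2}\prod_i\|f_i\|_G.\tag{A.4}$$

To see this, write $|\hat f_i|=G^{1/2}F_i$ and expand both convolutions. Apply the Schwarz inequality with $F_1({\bf p})F_3({\bf p}')[G({\bf p-k})G({\bf p'-k})]^{1/2}$ as one of the two factors.

We need two bounds on $J$. First, a sphere meets a ball of radius $\Lambda$ in an area of at most $4\pi\Lambda^2$, and $\int G^2dp\le Cr^{-3/2}$. Hence $J\le C\Lambda^2r^{-3/2}$. Combining this with the $L^4$ bound above gives, for $\Lambda\ge\kappa$,

$$\|P(f_1f_2)\|\le C(\Lambda/\kappa)\,g^{1/2}\|f_1\|_G\|f_2\|_G.\tag{A.5}$$

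This implies the bound on $\|P\rho\|$ quoted after (3.12).

Second, use bipolar coordinates with foci $\bf p$ and ${\bf p}'$, in which $d^3k=q^2\,d\omega\,d\omega'\,d\varphi/|{\bf p-p}'|$. The axis passes at a distance $|{\bf p\times p}'|/|{\bf p-p}'|$ from the origin. The ball $k\le\Lambda$ therefore spans an azimuth of at most $C\Lambda|{\bf p-p}'|/|{\bf p\times p}'|$, and

$$J\le\frac{Cq^2\Lambda}{r\,|{\bf p\times p}'|}.\tag{A.6}$$

### A.3 Derivation of (3.12)

Take $\Lambda=\kappa/\epsilon\ll q$. We have $K_k\le\kappa/(\kappa+k)$ and $(1-P_k^2)\kappa/(\kappa+k)\le C\epsilon$. Hence (3.5) gives

$$N\le n[P\rho]+C\epsilon U+o(g\mathcal Q^2),\qquad n[f]=\frac14\int_km(k/\kappa)|f_{\bf k}|^2.\tag{A.7}$$

Choose finitely many closed cells on the unit sphere, each of diameter at most $\epsilon$. Require the cells and their antipodes to be pairwise disjoint, and to cover all but a fraction $\epsilon^6$ of the area. By averaging over rotations, we can orient them so that the uncovered directions carry at most $\epsilon^6\mathcal Q$. Write

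$$\Psi=\Psi_o+\Psi_u+\sum_j(\Phi_j+\Phi_j^*),$$

where $\Phi_j$ is the shell component in cell $j$ and $\Psi_u$ is the uncovered part of the shell. Put $\rho_j=\langle|\Phi_j|^2\rangle$ and $\mathcal Q_j=\langle\|\Phi_j\|_G^2\rangle$, so that $\sum_j\mathcal Q_j\le\mathcal Q$.

The cells are separated and $\Lambda\ll q$, so $P$ annihilates all products of cell components except the $|\Phi_j|^2$. By (A.5), $\Psi_u$ contributes at most $C\epsilon^2g^{1/2}\mathcal Q$ to $P\rho$ in norm. By (A.1) and the $L^4$ bound, $\Psi_o$ contributes at most $C_\epsilon r^{-1/4}\mathcal Q=o(g^{1/2}\mathcal Q)$. Since $\|P\rho\|\le C\epsilon^{-1}g^{1/2}\mathcal Q$ and $|m|\le1$, replacing $\rho$ by $\sum_j\rho_j$ changes $n$ by at most $C\epsilon g\mathcal Q^2$.

By (A.4) and (A.6), the terms of $n$ that couple different cells total at most $C_\epsilon(\kappa/r)\mathcal Q^2=o(g\mathcal Q^2)$. It remains to prove

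$$n[P\rho_j]\le(1+C\epsilon)\,g\mathcal Q_j^2.\tag{A.8}$$

For the second entry of the minimum in (3.8), this follows from $n[P\rho_j]\le\|\rho_j\|^2/4$, the inequality $\|\rho_j\|\le\langle\|\Phi_j\|_4^2\rangle$, and (A.3).

For the first entry, take the $x$ axis through the cell and let $a(x)^2=\int\rho_j\,d^2y$. Since $m(k/\kappa)\le m(k_\perp/\kappa)$ and $P\rho_j\ge0$, we can apply (1.4) in each plane of constant $x$. Smoothing does not increase the $L^2$ norm of $a^2$, so

$$n[P\rho_j]\le\frac{\gamma\kappa^2}4\int a^4\,dx.$$

In the cell, $\omega=[p_x-(q^2-p_\perp^2)^{1/2}][1+O(\epsilon)]$. Multiplication by $\exp[-ix(q^2-p_\perp^2)^{1/2}]$ leaves $a$ unchanged and converts the first bracket into $-i\partial_x$. The derivative of a norm is at most the norm of the derivative, so

$$\int(a'^2+ra^2)\,dx\le(1+C\epsilon)\mathcal Q_j.$$

Finally, the inequality $\int a^4\le3^{-1/2}\|a'\|\,\|a\|^3$ of Sz.-Nagy [13] implies

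$$\int a^4\le\frac{3}{16r^{3/2}}\left[\int(a'^2+ra^2)\right]^2.$$

This proves (A.8). Summing with $\sum_j\mathcal Q_j^2\le\mathcal Q^2$ gives (3.12).

## Appendix B: The Interface Free Energy

We prove (3.6). We may assume $\Gamma\le V\le\delta^{-d}$, in which case (3.3) gives $U+S'\le C_\delta V$. Now take $\Lambda=q^{1/2}$ in (3.2) and (3.5), and choose $\epsilon$ small and then $q$ large. Equation (3.1) becomes

$$\Gamma\ge\mathcal Q+\tfrac14\|P\rho\|^2+(P\rho,s')+\tfrac12\|s'\|^2+S'-2\delta V.\tag{B.1}$$

For $v\ge0$, the inequality $xz+h(z)\ge-h(x)$ and Jensen's inequality give

$$S'\ge-(v,s')-(2\beta)^{-1}{\rm Tr}\,h(X_v).\tag{B.2}$$

We use this with two choices of $v$. The bulk quantities $s_*,s_A,v_A,w,\phi,e,f$ are evaluated below at $\tau=\tau_c$ and $q=\infty$. For large $q$ the actual $r$ differs from its value there by $O(\delta)$. Likewise $w_q(v)=w(v)+O(\delta v^2)$ for bounded $v\ge0$, and $s'\ge-2s_*$.

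*First choice.* Let $H=G^{-1}$. The Golden–Thompson inequality [14], ${\rm Tr}\,e^{-t(H+v)}\le{\rm Tr}\,e^{-tH}e^{-tv}$, gives

$${\rm Tr}\ln(1+X_v)=\int_0^\infty\frac{dt}t\,{\rm Tr}\left[e^{-tH}-e^{-t(H+v)}\right]\ge\int d^dx\int_p\ln[1+v({\bf x})G(p)].$$

It is applied first to bounded, compactly supported $v$ in a periodic box, whose size is then sent to infinity. Thus ${\rm Tr}\,h(X_v)\le2\beta\int w_q(v)$, and this extends to square-integrable $v\ge0$ by continuity.

Define $\phi_1(s)=\max_{0\le v\le2s_*}[-vs-w(v)]$. Take $v({\bf x})$ to be the maximizer for $s'({\bf x})$. It satisfies $v\le C|s'|$, so

$$S'\ge\int\phi_1(s')-C\delta V.\tag{B.3}$$

*Second choice.* Let $\chi$ be the indicator of $E=\{s'<s_A/2\}$ and take $v=v_A\chi$. The nonzero eigenvalues of $X_v$ are those of $\chi v_AG\chi$. For small $c$, the function $h(x)-cx^2$ is convex on $[0,v_A/r]$. Applying (3.7) to it, in the manner of Ref. [15], gives

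$$\frac{{\rm Tr}\,h(X_v)}{2\beta}\le w_q(v_A)|E|-cv_A^2\int_k(\Pi_0-\Pi_k)|\chi_{\bf k}|^2.$$

The kernel $\Pi({\bf x})$ is nonnegative and radial, and its integral tends to $\pi/4r^{3/2}$. By the pointwise bounds of Sec. 2.3, a fixed annulus carries a fixed share of that integral. Hence $\Pi_0-\Pi_k\ge c(1-e^{-k^2})$, uniformly in $q$.

By the Riesz rearrangement inequality, $\int_k(1-e^{-k^2})|\chi_{\bf k}|^2$ is smallest for a ball, and is therefore at least $cI(|E|)$. Define $\phi_2(s)=-v_As-w(v_A)$ for $s<s_A/2$, and $\phi_2=0$ otherwise. Then

$$S'\ge\int\phi_2(s')+cI(|E|)-C\delta V.\tag{B.4}$$

*Combining the two.* Let $e_1$ be (2.6) with $\phi_1$ in place of $\phi$. Since $v_A<s_*$, it coincides with $e$ on an interval $[s_1,0]$ with $s_1<s_A$. It equals $s^2/2$ for $s>0$. On $[-2s_*,s_1]$ its slope is $-s-2r-2s_*<0$. Thus $e_1$ is positive except for nondegenerate zeros at $0$ and $s_A$.

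The difference $\phi_1-\phi_2$ vanishes quadratically at both zeros, and identically for $s>0$. We can therefore fix $\theta\in(0,1)$ so that $\theta(\phi_1-\phi_2)\le e_1/2$. Let $f_\theta$ be (2.5) with $\phi$ replaced by $(1-\theta)\phi_1+\theta\phi_2$. For $\rho\ge0$,

$$f_\theta\ge e_1/2\ge0,\qquad f_\theta\ge c(\rho+s^2)-C\,{\bf 1}_{s<s_A/2}.\tag{B.5}$$

The second inequality is immediate for $s\ge-r/2$. For $s_A/2\le s\le-r/2$ it holds because $f_\theta$ is bounded away from zero and grows as $\rho^2$. For $s<s_A/2$ it holds because $s$ is bounded.

Insert (B.3) and (B.4) in (B.1) with weights $1-\theta$ and $\theta$. This gives $\Gamma\ge D-C\delta V$, where

$$D=\tfrac12\langle\|\omega\Psi\|^2\rangle+\int f_\theta(P\rho,s')+c\theta I(|E|).$$

By (B.5), $V\le C(D+|E|)$ and $D\ge cI(|E|)$. Either $D$ or $|E|$ is thus at least $V/2C$, and in both cases $D\ge cI(V)$. This proves (3.6).

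## Appendix C: Bounds on the Constant $\gamma$

For a lower bound take the Gaussian with $|\nu_{\bf k}|^2=e^{-3k^2/2}$. Use $m=2/(1+k)-1$ and $1/(1+k)\ge2u-(1+k)u^2$, with $u=0.83-0.31k$. The moments $\int_0^\infty k^ne^{-3k^2/2}dk$ for $n=1,\dots,4$ are $1/3$, $0.24120$, $2/9$ and $0.24120$. They give $2\pi\gamma\ge0.0705$.

For an upper bound discard the negative contribution from $k>1.28$. The angular average of $|\nu_{\bf k}|^2$ is an average of $J_0(kR)$ over pair distances $R$. Therefore

$$2\pi\gamma\le\sup_RL(R),\qquad L(R)=\int_0^{1.28}k\,m(k)J_0(kR)\,dk.$$

The function $(1-J_0(x))/x^2$ decreases on $[0,7]$. Indeed, its derivative has the sign of $xJ_1-2+2J_0$. This expression starts from zero and has derivative $-xJ_2\le0$ up to the first zero of $J_1$. From there to $x=7$ we have $J_1\le0$.

Since $m$ changes sign once, from positive to negative, and $\int_0^{1.28}k^3m\,dk=0.00026>0$, it follows that $L(R)\le L(0)$ for $R\le7/1.28$.

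For larger $R$ we have $|J_0(kR)|\le0.41$ when $k\ge1/3$, which gives $L\le0.036+0.41\times0.100=0.077$. Since $L(0)=1.7408-2\ln2.28<0.0925$, we conclude that

$$0.0705\le2\pi\gamma\le0.0925.$$
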